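\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,algorithm,algorithmic}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\avg}[1]{[\![#1]\!]}

\title{Optimal Sample Complexity for Stochastic Bilevel Programming\\ with Noisy Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic bilevel programs with a nonconvex outer objective and a strongly convex inner objective of condition number $\kappa$. As in the work of Ghadimi and Wang, an oracle supplies noisy gradients of both objectives and noisy second derivatives of the inner one. The best previous bounds known to us on the number of samples needed to find an $\eps$-stationary point are $\cO(\kappa^9\eps^{-4})$ and $\Omega(\kappa^4\eps^{-4})$. We show that the answer is $\Theta(\kappa^7\eps^{-4})$, with no logarithmic factors. The upper bound is attained by a method that, after a warm start, runs a single loop with two oracle calls per iteration. The lower bound holds for all randomized algorithms. We also determine the leading term, up to an absolute constant, as a function of all problem parameters. When the sampled inner functions are themselves convex and smooth, the same method needs only $\cO(\kappa^6\eps^{-4}+\kappa^7\eps^{-3})$ samples.
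\end{abstract}

\section{Introduction}
This paper concerns the number of samples needed to solve
\begin{align}\label{prob}
&\min_{x\in\R^{d_x}}\ \Phi(x):=f(x,y^*(x))\nonumber\\
&\ \text{s.t.}\quad y^*(x)=\argmin_{y\in\R^{d_y}} g(x,y),
\end{align}
where $g$ is strongly convex in $y$, $\Phi$ may be nonconvex, and the derivatives of $f$ and $g$ are observed with noise. We call a random point $\bar x$ an \emph{$\eps$-stationary point} if $\E\|\nabla\Phi(\bar x)\|^2\le\eps^2$, and we quote all earlier results in this convention.

Ghadimi and Wang \cite[Theorem 3.1.c and Corollary 3.1.c]{GW} gave the first finite-sample guarantee for this problem. Their bilevel stochastic approximation method uses stochastic gradients of $f$ and $g$ and stochastic Hessians of $g$, and takes $\cO(\eps^{-6})$ samples in total. Later work \cite{HWWY,JYL,CSY,AM,CXB} reduced the order to $\eps^{-4}$, which is optimal already for single-level problems \cite{ACDFSW}. The dependence on the inner condition number $\kappa$ was not settled. It matters in practice: when a regularized model is tuned, $\kappa$ grows like the inverse of the regularization weight. According to the account of Chen, Ji and Zhang \cite{CJZ}, the best upper bound is $\cO(\kappa^9\eps^{-4})$ \cite{JYL,AM}, and they prove a lower bound of $\Omega(\kappa^4\eps^{-4})$. For a single-loop method, the explicit bound $\cO(\kappa^{14}\eps^{-4})$ appears in \cite{ZLDY}.

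Two neighboring lines of work use other oracles. If one sample can be evaluated at several points and is smooth in mean square, the order in $\eps$ improves to $\eps^{-3}$, up to logarithms \cite{KZHWWY}. If only gradients are available, the optimal order is $\eps^{-6}$ \cite{KKL,GWY,PY,WZ}, and Zhang et al.\ \cite{ZW} recently obtained $\widetilde\Theta(\kappa^{11}\eps^{-6})$ for that model. These results leave open the gap between $\kappa^4$ and $\kappa^9$ for the oracle of \cite{GW}, which we close here.

To state the assumptions, write $z=(x,y)$, let $H(z)=\nabla^2_{yy}g(z)$, and let $J(z)=[\nabla^2_{yx}g(z),\,H(z)]$ be the Jacobian of $\nabla_y g$.

\begin{assumption}\label{as:f}
The gradient $\nabla f$ is $L_f$-Lipschitz, and $\|\nabla_y f(z)\|\le C_f$ for all $z$. The initial point satisfies $\Phi(x_0)-\inf\Phi\le\Delta$. Here $L_f,C_f,\Delta>0$.
\end{assumption}

\begin{assumption}\label{as:g}
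The function $g$ is twice continuously differentiable, $H(z)\succeq\mu I$ and $\|J(z)\|\le L_g$ for all $z$, and $J$ is $\rho$-Lipschitz, where $\mu,\rho>0$. A point $y_{\rm in}$ is given with $g(x_0,y_{\rm in})-\min_y g(x_0,y)\le\Delta_g$.
\end{assumption}

\begin{assumption}\label{as:o}
A call to the oracle at $z$ returns a triple $(\hat\nabla f,\hat\nabla_y g,\hat J)$. Conditionally on the past and on $z$, its mean is $(\nabla f(z),\nabla_y g(z),J(z))$, and
\[
\E\|\hat\nabla f-\nabla f(z)\|^2\le\sigma_f^2,\qquad
\E\|\hat\nabla_y g-\nabla_y g(z)\|^2\le\sigma_g^2,\qquad
\E\|\hat J-J(z)\|^2\le\sigma_H^2 .
\]
\end{assumption}

These are the conditions used in the analysis of \cite{GW}, with the blockwise constants merged and with regularity required only of the mean functions. In \cite{GW} it is imposed on the sampled functions, so the following also holds there. We use it only where we say so.

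\begin{assumption}\label{as:cvx}
The block $\hat H$ of $\hat J$ that estimates $H$ is symmetric, and $0\preceq\hat H\preceq L_gI$ almost surely.
\end{assumption}

Our bounds involve the quantities
\begin{equation}\label{consts}
\kappa=\frac{L_g}{\mu},\qquad V=\frac{C_f}{\mu},\qquad \Lambda=L_f+\rho V,\qquad Q=\frac{\kappa\Lambda}{\mu},\qquad S=L_g+\sigma_H .
\end{equation}
A bound written in terms of $\kappa$ and $\eps$ alone refers to the \emph{normalized setting}, in which $\mu=1/\kappa$ and all other constants in Assumptions~\ref{as:f}--\ref{as:o} equal one.

\begin{definition}
$SC(\eps)$ is the least $N$ for which some randomized algorithm, given the dimensions and the constants above, finds an $\eps$-stationary point with at most $N$ oracle calls for every problem and oracle satisfying Assumptions~\ref{as:f}--\ref{as:o}.
\end{definition}

We prove three results.
\begin{itemize}
\item[1)] We give a method that finds an $\eps$-stationary point with $\cO(\kappa^7\eps^{-4})$ calls. Under Assumption~\ref{as:cvx}, and hence in the original setting of \cite{GW}, the number of calls is
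\[
\cO\left(\frac{\kappa^6}{\eps^4}+\frac{\kappa^7}{\eps^3}\right).
\]
\item[2)] We prove a matching lower bound under Assumptions~\ref{as:f}--\ref{as:o}. For all $\kappa\ge6$ and all $\eps$ below an absolute constant,
\[
SC(\eps)=\Theta\left(\frac{\kappa^7}{\eps^4}\right).
\]
\item[3)] For arbitrary positive constants with $\kappa\ge6$ and all sufficiently small $\eps$,
\begin{equation}\label{leading}
SC(\eps)=\Theta\left(\frac{\Delta\kappa^4\,(L_f\sigma_f^2+\rho V^3\sigma_H^2)}{\eps^4}\right).
\end{equation}
In particular, the noise level $\sigma_g$ of the inner gradient does not enter the leading term.
\end{itemize}

Section~\ref{sec:up} contains the method and its analysis, Section~\ref{sec:low} the lower bound, and Section~\ref{sec:end} a discussion of what remains open.

{\bf Notation.} Norms are Euclidean for vectors and are operator norms for matrices and tensors. Superscripts $x$ and $y$ denote the two blocks of a vector in $\R^{d_x+d_y}$, and $\cK(a^x,a^y):=(a^x,\kappa a^y)$. The projection onto the centered ball of radius $V$ is $\Pi_V$. The symbols $\cO,\Omega,\Theta$ in our results hide absolute constants only, and $c,C$ denote positive absolute constants that may change from line to line. For a random sequence $\{a_k\}$ and a fixed horizon $N$, we set $\delta a_k=a_{k+1}-a_k$ and
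\[
\avg{a}=\Big(\frac1N\sum_{k=0}^{N-1}\E\|a_k\|^2\Big)^{1/2}.
\]
This is a seminorm, so it obeys the triangle inequality.

\section{A Stochastic Tracking Method for Bilevel Programming}\label{sec:up}
Subsection~\ref{sec:alg} describes the method, and Subsection~\ref{sec:conv} bounds its sample complexity. Assumptions~\ref{as:f}--\ref{as:o} are in force throughout.

\subsection{The Bilevel Stochastic Tracking Method}\label{sec:alg}
Define
\[
\cD(z,v)=\nabla f(z)-J(z)^\top v,\qquad z^*(x)=(x,y^*(x)),\qquad v^*(x)=H(z^*(x))^{-1}\nabla_yf(z^*(x)).
\]
As recalled below, $\cD(z^*(x),v^*(x))=(\nabla\Phi(x),0)$. The method moves $x$, $y$ and $v$ simultaneously. It uses running estimates $p_k$, $m_k$ and $w_k$ of $\nabla f(z_k)$, $\nabla_yg(z_k)$ and $J(z_k)^\top v_k$.

\begin{algorithm}[H]
\caption{The Bilevel Stochastic Tracking (BST) Method}\label{alg}
\begin{algorithmic}
\STATE Input: $z_0=(x_0,y_0)$, $v_0$ with $\|v_0\|\le V$, stepsizes $\alpha,\beta>0$, weights $\theta_f,\theta_g,\theta_H\in(0,1]$, and $N\ge1$.
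\STATE Make $\lceil 1/\theta_f+1/\theta_g+\kappa^2/\theta_H\rceil$ calls at $z_0$. Let $p_0,m_0,w_0$ be the averages of $\hat\nabla f$, $\hat\nabla_yg$, $\hat J^\top v_0$.
\FOR{$k=0,\ldots,N-1$}
\STATE Set $d_k=p_k-w_k$ and
\begin{equation}\label{steps}
x_{k+1}=x_k-\alpha d_k^x,\qquad y_{k+1}=y_k-\beta m_k,\qquad v_{k+1}=\Pi_V(v_k+\beta d_k^y).
\end{equation}
\STATE Call the oracle at a uniformly random point of the segment $[z_k,z_{k+1}]$, and keep its matrix $\hat J'$.
\STATE Call the oracle at $z_{k+1}$ to get $(\hat\nabla f,\hat\nabla_yg,\hat J)$, and set
\begin{align}
p_{k+1}&=(1-\theta_f)p_k+\theta_f\hat\nabla f,\label{up:p}\\
m_{k+1}&=(1-\theta_g)\big(m_k+\hat J'(z_{k+1}-z_k)\big)+\theta_g\hat\nabla_yg,\label{up:m}\\
w_{k+1}&=(1-\theta_H)w_k+\hat J^\top\big(v_{k+1}-(1-\theta_H)v_k\big).\label{up:w}
\end{align}
\ENDFOR
\STATE Output: $\bar x$ drawn uniformly from $x_0,\ldots,x_{N-1}$.
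\end{algorithmic}
\end{algorithm}

Some comments on the design are in order. First, the saving comes mainly from \eqref{up:m}. In the normalized setting an error in $\nabla_yg$ is magnified by $Q\asymp\kappa^3$ in the estimate of $\nabla\Phi$. Estimating $\nabla_yg$ afresh therefore costs $\kappa^6\eps^{-2}$ samples at each of $\kappa^3\eps^{-2}$ gradient steps, which gives $\kappa^9\eps^{-4}$. Update \eqref{up:m} instead uses the Hessian samples to carry the old estimate to the new point.

Second, the components have known origins. Simultaneous updates of $(x,y,v)$ appear in \cite{LGH,DAVM}, with a moving average in \cite{CXB} and with a projection of $v$ in \cite{YXJ}. Correcting a gradient estimate by Hessian samples is a technique from single-level optimization \cite{ZSMHK,ACDFSS,TC}, and \eqref{up:w} is recursive momentum \cite{CO} applied to the variable $v$. Refreshing $\nabla f$ on its own time scale was shown in \cite{ZW} to give a term $\kappa^4\sigma_f^2\eps^{-4}$, up to logarithms. Our contribution is to apply the Hessian correction to the inner optimality condition, and to analyze the coupled recursions without losing a power of $\kappa$ in the leading term.

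Third, the sampled matrices enter only through the products $\hat J^\top v$ and $\hat J'\delta z$. Both are available from the oracle of \cite{GW}, or from Hessian-vector products of the sampled inner function. Some papers, such as \cite{CJZ}, define a narrower oracle that offers only the first product. Our upper bound needs both, whereas our lower bound covers either oracle.

\subsection{Convergence Analysis}\label{sec:conv}
The first lemma is standard apart from its constants; compare \cite[Lemmas 2.1 and 2.2]{GW}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[a)] If $\|v\|\le V$, then $\cD(\cdot,v)$ is $\Lambda$-Lipschitz. Moreover $\|v^*(x)\|\le V$, and for every $v$,
\begin{equation}\label{ident}
\cD(z^*(x),v)=(\nabla\Phi(x),0)+J(z^*(x))^\top(v^*(x)-v).
\end{equation}
\item[b)] The maps $z^*$, $v^*$ and $\nabla\Phi$ are Lipschitz with constants $\kappa$, $Q$ and $\kappa^2\Lambda$, respectively.
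\end{itemize}
\end{lemma}
\begin{proof}
The first two claims follow directly from the assumptions. By the implicit function theorem, the Jacobian $M(x)$ of $z^*$ has blocks $I$ and $-H^{-1}\nabla^2_{yx}g$, evaluated at $z^*(x)$. The chain rule gives $\cD(z^*(x),v^*(x))=(\nabla\Phi(x),0)$, and \eqref{ident} follows since $\cD$ is affine in $v$.

Next, $\|M(x)\|^2=1+\|H^{-1}\nabla^2_{yx}g\|^2=\|H^{-1}J\|^2\le\kappa^2$, so $z^*$ is $\kappa$-Lipschitz. Hence the vector $a=\cD(z^*(x'),v^*(x))-\cD(z^*(x),v^*(x))$ has norm at most $\kappa\Lambda\|x'-x\|$. By \eqref{ident} and $J(z^*(x'))M(x')=0$,
\[
a^y=H(z^*(x'))\big(v^*(x')-v^*(x)\big),\qquad M(x')^\top a=\nabla\Phi(x')-\nabla\Phi(x).
\]
This gives the other two constants.
\end{proof}

Let $\psi(x,y)=g(x,y)-g(x,y^*(x))$. We start Algorithm~\ref{alg} from a random pair $(y_0,v_0)$ with
\begin{equation}\label{warm}
\|v_0\|\le V,\qquad \E\psi(z_0)\le\frac{\mu\Delta}{\Lambda},\qquad \E\|v_0-v^*(x_0)\|^2\le\frac{6\Lambda\Delta}{\mu^2}.
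\end{equation}
The cost of finding such a pair does not depend on $\eps$.

\begin{lemma}\label{lem:warm}
Let $\bar\sigma=\sigma_f+V\sigma_H$. Condition \eqref{warm} can be met with $t_1+t_2$ calls, where
\[
t_1=\Big\lceil\Big(\kappa+\frac{\kappa\Lambda\sigma_g^2}{\mu^2\Delta}\Big)\ln\Big(1+\frac{2\Lambda\Delta_g}{\mu\Delta}\Big)\Big\rceil,\qquad
t_2=\Big\lceil\Big(\kappa+\frac{2\bar\sigma^2}{\Lambda\Delta}\Big)\ln\Big(1+\frac{2C_f^2}{\Lambda\Delta}\Big)\Big\rceil .
\]
\end{lemma}
\begin{proof}
From $y_{\rm in}$, take $t_1$ stochastic gradient steps on $g(x_0,\cdot)$ with stepsize $\eta_1=(L_g+\kappa\Lambda\sigma_g^2/(\mu\Delta))^{-1}$, and call the result $y_0$. By smoothness and $\|\nabla_yg\|^2\ge2\mu\psi$, one step changes $\E\psi$ to at most $(1-\eta_1\mu)\E\psi+L_g\eta_1^2\sigma_g^2/2$. Thus $\E\psi(z_0)\le e^{-\eta_1\mu t_1}\Delta_g+\kappa\eta_1\sigma_g^2/2\le\mu\Delta/\Lambda$.

From $v=0$, take $t_2$ steps $v\leftarrow\Pi_V(v+\eta_2(\hat\nabla f-\hat J^\top v)^y)$ with calls at $z_0$ and $\eta_2=(L_g+2\mu\bar\sigma^2/(\Lambda\Delta))^{-1}$, and call the result $v_0$. The point $\bar v=H(z_0)^{-1}\nabla_yf(z_0)$ has norm at most $V$, so one step changes $\E\|v-\bar v\|^2$ to at most $(1-\eta_2\mu)\E\|v-\bar v\|^2+\eta_2^2\bar\sigma^2$. Thus $\E\|v_0-\bar v\|^2\le\Lambda\Delta/\mu^2$. Since $\cD^y(z_0,\bar v)=0$, Lemma~\ref{lem:basic}.a) gives
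\[
\mu^2\|\bar v-v^*(x_0)\|^2\le\Lambda^2\|y_0-y^*(x_0)\|^2\le2\Lambda^2\psi(z_0)/\mu ,
\]
whose expectation is at most $2\Lambda\Delta$. It remains to note that $(1+\sqrt2)^2\le6$.
\end{proof}

Under \eqref{warm}, induction on $k$ shows that all iterates are square integrable, so all seminorms below are finite. We bound them with the following fact about linear recursions.

\begin{lemma}\label{lem:filter}
Let $\theta\in(0,1]$ and $e_{k+1}=(1-\theta)e_k+b_k+n_k$, where $\{n_k\}$ is a martingale difference sequence. Then
\[
\avg{e}\le\Big(\frac{\E\|e_0\|^2}{\max\{1,\theta N\}}\Big)^{1/2}+\frac{\avg{b}}{\theta}+\frac{\avg{n}}{\sqrt\theta}.
\]
The same bound, with $n=0$, holds for nonnegative scalars satisfying $e_{k+1}\le(1-\theta)e_k+b_k$.
\end{lemma}
\begin{proof}
Write $e_k=(1-\theta)^ke_0+\sum_{i<k}(1-\theta)^{k-1-i}b_i+\sum_{i<k}(1-\theta)^{k-1-i}n_i$, with an inequality in the scalar case. For the first term use $\sum_{k<N}(1-\theta)^{2k}\le\min\{N,1/\theta\}$. For the second use Young's convolution inequality, and for the third use the orthogonality of martingale differences.
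\end{proof}

Denote the estimation errors by
\[
e^f_k=p_k-\nabla f(z_k),\qquad e^g_k=m_k-\nabla_yg(z_k),\qquad e^H_k=w_k-J(z_k)^\top v_k .
\]
Also let $\zeta_k=\cK(\hat J-J(z_{k+1}))^\top v_k$, where $\hat J$ is the matrix in \eqref{up:w}. We first bound the errors in terms of the movement of the iterates.

\begin{lemma}\label{lem:est}
The estimates in Algorithm~\ref{alg} satisfy
\begin{gather*}
\avg{e^f}\le2\sigma_f\sqrt{\theta_f}+\frac{L_f\avg{\delta z}}{\theta_f},\qquad\qquad
\avg{e^g}\le2\sigma_g\sqrt{\theta_g}+\frac{S\avg{\delta z}}{\sqrt{\theta_g}},\\
\avg{\cK e^H}\le\big(V\sigma_H+\avg{\zeta}\big)\sqrt{\theta_H}+\frac{\kappa\rho V\avg{\delta z}}{\theta_H}+\frac{\kappa\sigma_H\avg{\delta v}}{\sqrt{\theta_H}} .
\end{gather*}
\end{lemma}
\begin{proof}
The initial batch gives $\E\|e_0^f\|^2\le\theta_f\sigma_f^2$, $\E\|e_0^g\|^2\le\theta_g\sigma_g^2$ and $\E\|\cK e_0^H\|^2\le\theta_HV^2\sigma_H^2$. By \eqref{up:p}--\eqref{up:w},
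\begin{align*}
e^f_{k+1}&=(1-\theta_f)\big(e_k^f+\nabla f(z_k)-\nabla f(z_{k+1})\big)+\big\{\theta_f(\hat\nabla f-\nabla f(z_{k+1}))\big\},\\
e^g_{k+1}&=(1-\theta_g)e_k^g+\big\{(1-\theta_g)\big(\hat J'\delta z_k-\nabla_yg(z_{k+1})+\nabla_yg(z_k)\big)+\theta_g(\hat\nabla_yg-\nabla_yg(z_{k+1}))\big\},\\
e^H_{k+1}&=(1-\theta_H)\big(e_k^H+(J(z_k)-J(z_{k+1}))^\top v_k\big)+\big\{(\hat J-J(z_{k+1}))^\top(\delta v_k+\theta_Hv_k)\big\}.
\end{align*}
Condition on the history up to step \eqref{steps} of iteration $k$, which determines $z_{k+1}$ and $v_{k+1}$. The vector $\hat J'\delta z_k$ then has mean
\[
\int_0^1J(z_k+\tau\delta z_k)\,\delta z_k\,d\tau=\nabla_yg(z_{k+1})-\nabla_yg(z_k)
\]
and second moment at most $S^2\|\delta z_k\|^2$. Hence the three terms in braces are martingale differences. The first two have seminorms at most $\theta_f\sigma_f$ and $S\avg{\delta z}+\theta_g\sigma_g$. After applying $\cK$, the third has seminorm at most $\kappa\sigma_H\avg{\delta v}+\theta_H\avg{\zeta}$. The drift terms in the first and third recursions have norms at most $L_f\|\delta z_k\|$ and $\rho V\|\delta z_k\|$. Now apply Lemma~\ref{lem:filter} to $e^f$, $e^g$ and $\cK e^H$.
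\end{proof}

The next lemma goes in the opposite direction and bounds the movement in terms of the errors.

\begin{lemma}\label{lem:move}
Suppose that \eqref{warm} holds, $\beta=64\alpha\kappa Q$ and $\beta L_g\le1/2$. Set
\[
A=\sqrt{\frac{\Delta}{\alpha N}},\qquad \cE=\kappa\avg{e^f}+Q\avg{e^g}+\avg{\cK e^H},\qquad Z=A+3\cE .
\]
Then
\[
\avg{\nabla\Phi(x)}\le5Z,\qquad\avg{d^y}\le3Z,\qquad\avg{\delta z}\le80\alpha\kappa Z,\qquad\avg{\delta v}\le192\alpha\kappa QZ .
\]
\end{lemma}
\begin{proof}
Let $X=\avg{d^x}$ and $Y=A/\sqrt8+2\cE+X/16$. We will use the identity $\beta\mu=64\alpha\kappa^2\Lambda$.

We begin with the inner variable. Write $g_k=\nabla_yg(z_k)$ and $a_k=\kappa\|\delta x_k\|/\beta=\|d_k^x\|/(64Q)$. Smoothness in $y$, the identity $2\langle g_k,m_k\rangle=\|g_k\|^2+\|m_k\|^2-\|e_k^g\|^2$ and $\beta L_g\le1/2$ give
\[
\psi(x_k,y_{k+1})\le\psi(z_k)-\tfrac\beta2\|g_k\|^2-\tfrac\beta4\|m_k\|^2+\tfrac\beta2\|e^g_k\|^2 .
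\]
Moreover, $\|\nabla_x\psi(x,y)\|=\|\nabla_xg(x,y)-\nabla_xg(x,y^*(x))\|\le L_g\|y-y^*(x)\|\le\kappa\|\nabla_yg(x,y)\|$. For $x\in[x_k,x_{k+1}]$ we have $\|\nabla_yg(x,y_{k+1})\|\le\|g_k\|+\|m_k\|/2+a_k/2$. Therefore
\[
\psi(z_{k+1})-\psi(x_k,y_{k+1})\le\beta a_k\big(\|g_k\|+\tfrac12\|m_k\|+\tfrac12a_k\big)\le\beta\big(\tfrac14\|g_k\|^2+\tfrac18\|m_k\|^2+2a_k^2\big).
\]
Adding the two inequalities, summing over $k$ and using $\psi\ge0$, we find
\[
2\avg{\nabla_yg(z)}^2+\avg{m}^2\le\frac{8\E\psi(z_0)}{\beta N}+4\avg{e^g}^2+16\avg{a}^2 .
\]
By \eqref{warm}, it follows that
\begin{equation}\label{inner}
Q\max\{\avg{\nabla_yg(z)},\avg{m}\}\le A/\sqrt8+2Q\avg{e^g}+X/16\le Y .
\end{equation}

We turn to $v$. Let $r_k=d_k-\cD(z^*(x_k),v_k)=e_k^f-e_k^H+\cD(z_k,v_k)-\cD(z^*(x_k),v_k)$. Lemma~\ref{lem:basic}.a) gives $\|\cK r_k\|\le\kappa\|e_k^f\|+\|\cK e_k^H\|+Q\|g_k\|$, so $\avg{\cK r}\le Y$ by the first inequality in \eqref{inner}. By \eqref{ident},
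\begin{equation}\label{dk}
d_k=(\nabla\Phi(x_k),0)+J(z^*(x_k))^\top(v^*(x_k)-v_k)+r_k .
\end{equation}
The projection $\Pi_V$ is nonexpansive and fixes $v^*(x_k)$. Hence the $y$-block of \eqref{dk} and Lemma~\ref{lem:basic}.b) imply
\[
\|v_{k+1}-v^*(x_{k+1})\|\le(1-\beta\mu)\|v_k-v^*(x_k)\|+\beta\|r_k^y\|+\alpha Q\|d_k^x\| .
\]
Lemma~\ref{lem:filter} and \eqref{warm} yield $L_g\avg{v-v^*(x)}\le\sqrt{6/64}\,A+\kappa\avg{r^y}+X/64\le2Y$. Returning to \eqref{dk}, we get
\begin{equation}\label{derr}
\avg{d-(\nabla\Phi(x),0)}\le3Y .
\end{equation}

Finally, consider the outer variable. Since $\alpha\kappa^2\Lambda\le1/2$, Lemma~\ref{lem:basic}.b) gives
\[
\Phi(x_{k+1})\le\Phi(x_k)-\tfrac\alpha2\|\nabla\Phi(x_k)\|^2-\tfrac\alpha4\|d_k^x\|^2+\tfrac\alpha2\|d_k^x-\nabla\Phi(x_k)\|^2 .
\]
Summing and using \eqref{derr}, we obtain $2\avg{\nabla\Phi(x)}^2+X^2\le4A^2+18Y^2$. Thus $X\le2A+5Y$. Substituting this in the definition of $Y$ gives $\frac{11}{16}Y\le\frac12A+2\cE$, so $Y\le Z$. Consequently $\avg{\nabla\Phi(x)}\le\sqrt2A+3Y\le5Z$. By \eqref{derr}, $\avg{d^y}\le3Z$ and $\avg{\delta v}\le3\beta Z$. By \eqref{inner} and $X\le16Y$, we have $\avg{\delta z}\le\alpha X+\beta\avg{m}\le80\alpha\kappa Z$.
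\end{proof}

For a small enough stepsize, the last two lemmas combine into our main upper bound.

\begin{theorem}[Convergence of the BST method]\label{thm:up}
Suppose that \eqref{warm} holds, and let $\alpha=1/(1200W)$ and $\beta=64\alpha\kappa Q$, where
\begin{equation}\label{W}
W=\frac{\kappa^2L_f}{\theta_f}+\frac{\kappa^2\rho V}{\theta_H}+\frac{\kappa QS}{\sqrt{\theta_g}}+\frac{\kappa^2Q\sigma_H}{\sqrt{\theta_H}} .
\end{equation}
Then the output of Algorithm~\ref{alg} satisfies
\begin{equation}\label{rate}
\big(\E\|\nabla\Phi(\bar x)\|^2\big)^{1/2}\le10\sqrt{\frac{\Delta}{\alpha N}}+60\,\omega,\qquad
\omega:=\kappa\sigma_f\sqrt{\theta_f}+Q\sigma_g\sqrt{\theta_g}+\sigma_*\sqrt{\theta_H},
\end{equation}
in each of the following cases.
\begin{itemize}
\item[a)] $\sigma_*=\kappa V\sigma_H$.
\item[b)] Assumption~\ref{as:cvx} holds, $\sigma_*=V\sigma_H+\kappa^{3/2}C_f$, and $\sigma_*\sqrt{\theta_H}\le C_f/360$.
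\end{itemize}
\end{theorem}
\begin{proof}
Since $W\ge\kappa QL_g$, we have $\beta L_g\le1/2$, and Lemma~\ref{lem:move} applies. We claim that
\begin{equation}\label{zeta}
\avg{\zeta}\sqrt{\theta_H}\le\sigma_*\sqrt{\theta_H}+Z/180 .
\end{equation}
In case a) this is clear, since $\avg{\zeta}\le\kappa V\sigma_H$. In case b) we have $\hat H^2\preceq L_g\hat H$. So, conditionally on the history before the call at $z_{k+1}$,
\[
\E\|(\hat H-H(z_{k+1}))v_k\|^2\le\E\|\hat Hv_k\|^2\le L_g\,v_k^\top H(z_{k+1})v_k\le L_gV\big(C_f+\|\cD^y(z_{k+1},v_k)\|\big).
\]
Now $\|\cD^y(z_{k+1},v_k)\|\le\|d_k^y\|+\|e_k^f\|+\|e_k^H\|+\Lambda\|\delta z_k\|$. By Lemma~\ref{lem:move} and $W\ge\kappa^2\Lambda$, this sequence has seminorm at most $3Z+Z/3+Z/15\le4Z$. Since $\kappa^2L_gV=\kappa^3C_f$, we conclude that
\[
\avg{\zeta}^2\le V^2\sigma_H^2+\kappa^3C_f(C_f+4Z)\le\sigma_*^2(1+2Z/C_f)^2 ,
\]
which proves \eqref{zeta}.

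Insert \eqref{zeta} and the bounds on $\avg{\delta z}$ and $\avg{\delta v}$ into Lemma~\ref{lem:est}. As $V\sigma_H\le\sigma_*$, the result is
\[
\cE\le2\omega+Z/180+192\alpha WZ\le2\omega+Z/6 .
\]
Thus $Z=A+3\cE\le A+6\omega+Z/2$. Since $Z$ is finite, $Z\le2A+12\omega$. The left side of \eqref{rate} equals $\avg{\nabla\Phi(x)}$, which is at most $5Z$.
\end{proof}

Choosing the three weights separately gives the sample complexity.

\begin{corollary}\label{cor:up}
Let $\sigma_*$ be as in case a) or b) of Theorem~\ref{thm:up}. In case b), suppose that Assumption~\ref{as:cvx} holds and $\eps\le C_f$. Choose $\alpha,\beta$ as in that theorem, with
\[
\frac1{\sqrt{\theta_f}}=1+\frac{360\kappa\sigma_f}{\eps},\quad
\frac1{\sqrt{\theta_g}}=1+\frac{360Q\sigma_g}{\eps},\quad
\frac1{\sqrt{\theta_H}}=1+\frac{360\sigma_*}{\eps},\quad
N=\Big\lceil\frac{400\Delta}{\alpha\eps^2}\Big\rceil .
\]
Then Algorithm~\ref{alg}, started as in Lemma~\ref{lem:warm}, returns an $\eps$-stationary point. The total number of oracle calls is
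\begin{multline}\label{total}
\cO\bigg(\frac{\Delta\kappa^2(\kappa^2L_f\sigma_f^2+\rho V\sigma_*^2)}{\eps^4}+\frac{\Delta\kappa Q(QS\sigma_g+\kappa\sigma_H\sigma_*)}{\eps^3}\\
+\frac{\Delta\kappa^2QS+\kappa^2\sigma_f^2+\kappa^2\sigma_*^2+Q^2\sigma_g^2}{\eps^2}+\kappa^2+t_1+t_2\bigg).
\end{multline}
In the normalized setting with $\eps\le1$, this is $\cO(\kappa^7\eps^{-4})$ in case a) and $\cO(\kappa^6\eps^{-4}+\kappa^7\eps^{-3})$ in case b).
\end{corollary}
\begin{proof}
Each summand of $\omega$ is at most $\eps/360$, so each of the two terms in \eqref{rate} is at most $\eps/2$. The number of calls is $t_1+t_2+\lceil1/\theta_f+1/\theta_g+\kappa^2/\theta_H\rceil+2N$. Substituting the weights in \eqref{W} and using $\kappa^2\Lambda=QL_g\le QS$ gives \eqref{total}. In the normalized setting $V=\kappa$, $Q\le2\kappa^3$, $S=2$ and $t_1+t_2=\cO(\kappa^4\ln(2\kappa))$. Finally, $\sigma_*=\kappa^2$ in case a) and $\sigma_*\le2\kappa^{3/2}$ in case b).
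\end{proof}

\section{Lower Complexity Bounds for Bilevel Programming}\label{sec:low}
We now show that case a) of Corollary~\ref{cor:up} is optimal. The argument uses chain functions with hidden directions \cite{CDHS} that are revealed only with small probability \cite{ACDFSW}, and the amplification $y^*(x)\approx\kappa x$ from \cite{CJZ}. Hiding a bounded part of the chain in a narrow perturbation of $g$ is a device from the lower bounds for gradient oracles; see \cite{WZ} and the related works \cite{KKL,GWY,PY}.

The difficulty is to pass the full curvature $\rho V$ through $g$ while keeping $\nabla^2g$ Lipschitz. The closest earlier construction is that of \cite{ZW}. It combines a recursive hierarchy of chains, penalties on negative coordinates and a partial Legendre transform. It treats gradient oracles and loses a polylogarithmic factor. In Subsection~\ref{sec:tree} we use instead a binary tree, on which the derivative bounds are summable over the levels. In Subsection~\ref{sec:emb} we give each level its own inner variable.

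\subsection{A Hard Function on a Binary Tree}\label{sec:tree}
Fix nondecreasing $C^\infty$ functions $\Gamma,\Upsilon,\phi$ on $\R$ such that
\begin{itemize}
\item $\Gamma=0$ on $(-\infty,2]$ and $\Gamma=1$ on $[3,\infty)$;
\item $\Upsilon=0$ on $(-\infty,1]$, $\Upsilon'\ge1$ on $[2,3]$, and $\Upsilon'=0$ on $[4,\infty)$;
\item $\phi(t)=t$ for $|t|\le8$, $\phi'(t)=0$ for $|t|\ge9$, and $|\phi|\le9$.
\end{itemize}
Put $\bar\phi=\phi+9\ge0$, $\ell_k=2^{0.7k}$ and $n_k=3\cdot2^k-2$, so that $n_0=1$ and $n_k=2n_{k-1}+2$. For $s\in\R^{n_k}$ define
\[
\nu(s)=\Big(\sum_i\max\{0,-1-s_i\}^4\Big)^{1/4},\qquad B_k(s)=n_k^{1/4}\ell_k\,\phi\big(\nu(s)^4/\ell_k^4\big).
\]
We construct bounded $C^3$ functions $U_k:\R^{n_k}\to\R$ recursively, and write $M_k=\sup U_k-\inf U_k$. Let $U_0=h_0=-\phi+B_0$. For $k\ge1$, split $s=(s^-,a,s^+,b)$ with $s^\pm\in\R^{n_{k-1}}$ and $a,b\in\R$, and let $b^\pm$ be the last coordinate of $s^\pm$. Set
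\begin{align}
U_k(s)&=\big(1-\Gamma(\tfrac a{\ell_k})\big)U_{k-1}(s^-)+\Gamma(\tfrac a{\ell_k})\,U_{k-1}(s^+)+h_k(s),\label{Uk}\\
h_k(s)&=B_k(s)-M_{k-1}\Gamma(\tfrac a{\ell_k})-\ell_k\Big[\Upsilon(\tfrac a{\ell_k})+\Gamma(\tfrac{b^-}{\ell_{k-1}})\,\bar\phi(\tfrac a{\ell_k})+\Gamma(\tfrac{b^+}{\ell_{k-1}})\,\bar\phi(\tfrac b{\ell_k})\Big].\label{hk}
\end{align}
The coordinate $a$ switches from the left subtree to the right one, and $b$ signals that both are finished. The $2^k$ coordinates that are arguments of a copy of $U_0$ are called \emph{leaves}.

We split $U_k=\sum_{j=0}^kU_{j,k}$ into levels by setting $U_{k,k}=h_k$ and
\begin{equation}\label{Ujk}
U_{j,k}(s)=\big(1-\Gamma(\tfrac a{\ell_k})\big)U_{j,k-1}(s^-)+\Gamma(\tfrac a{\ell_k})\,U_{j,k-1}(s^+)\qquad(j<k).
\end{equation}
Finally, $s[i]$ denotes $s$ with all coordinates after the $i$-th replaced by zero.

\begin{lemma}\label{lem:tree}
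The following hold for all $k\ge0$.
\begin{itemize}
\item[a)] For $0\le j\le k$ and $0\le q\le3$, we have $U_{j,k}(0)=0$ and $\|\nabla^qU_{j,k}\|\le C2^j\ell_j^{-q}$ everywhere.
\item[b)] Suppose that $0\le i<n_k$ and $|s_l|\le1$ for all $l>i$. Then $U_{j,k}(s)=U_{j,k}(s[i+1])$ for all $j$. If coordinate $i+1$ is a leaf, then also $U_{j,k}(s)=U_{j,k}(s[i])$ for all $j\ge1$.
\item[c)] All partial derivatives of $U_k$ are nonpositive. If $s_{n_k}\le3\ell_k$ and $\nu(s)\le\ell_{k+1}$, then
\begin{equation}\label{alt}
\sum_{i:\,s_i<0}(\partial_iU_k(s))^2\ge1\qquad\text{or}\qquad\partial_iU_k(s)\le-1\ \text{ for some $i$ with }s_i\le3\ell_k .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
For part a), $h_j(0)=0$ gives $U_{j,k}(0)=0$. Since $n_k^{1/4}\ell_k\le C2^{0.95k}$, equations \eqref{Uk} and \eqref{hk} give $M_k\le2M_{k-1}+C2^{0.95k}$. Dividing by $2^k$ and summing shows that $M_k\le C2^k$.

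Let $\tau_i=\max\{0,-1-s_i\}/\ell_j$. The first three derivatives of $s\mapsto\sum_i\tau_i^4$ have norms at most $4\|\tau\|_4^3/\ell_j$, $12\|\tau\|_4^2/\ell_j^2$ and $24\|\tau\|_4/\ell_j^3$. The derivatives of $\phi$ at $\|\tau\|_4^4$ vanish unless $\|\tau\|_4^4\le9$. Hence $\|\nabla^qB_j\|\le C2^j\ell_j^{-q}$. Each other term of $h_j$ involves at most two coordinates and obeys the same bound.

Now fix $j$ and let $X_k=\max_{0\le q\le3}\ell_j^q\sup_s\|\nabla^qU_{j,k}(s)\|$, so that $X_j\le C2^j$. Apply the product rule to \eqref{Ujk}. The terms in which $\Gamma$ is not differentiated form a convex combination, and every other term gains a factor $\ell_j/\ell_k$ or a higher power of it. Therefore $X_k\le(1+C\ell_j/\ell_k)X_{k-1}$. As $\sum_{k>j}\ell_j/\ell_k\le C$, part a) follows.

For part b), unroll \eqref{Ujk}. Then $U_{j,k}$ is a sum, over the nodes of height $j$, of a copy of $h_j$ times the factors $\Gamma$ or $1-\Gamma$ of the node's ancestors. The functions $\Gamma(\cdot/\ell)$ and $\Upsilon(\cdot/\ell)$ with $\ell\ge1$, and $\max\{0,-1-\cdot\}$, all vanish on $[-1,1]$. So a coordinate $s_l\in[-1,1]$ enters only through its own term: $-\phi(s_l)$ if it is a leaf, and the term with $\bar\phi(s_l/\ell_j)$ otherwise.

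For $l>1$ this term carries a factor $\Gamma(s_{l-1}/\ell)$ with $\ell\ge1$. For the coordinates $a$ and $b$ the factor appears in \eqref{hk}. A leaf with $l>1$ is the first coordinate of the right subtree of some ancestor. Then $s_{l-1}$ is the switch of that ancestor, and the factor appears in \eqref{Ujk}. The factor vanishes for $l\ge i+2$, which proves the first claim. The second holds because the own term of a leaf belongs to level $j=0$.

For part c), $B_k$ and $h_k$ are nonincreasing in every coordinate. For $k\ge1$ we have $U_{k-1}(s^+)-U_{k-1}(s^-)\le M_{k-1}$, so
\begin{equation}\label{partials}
\partial_aU_k\le-\Upsilon'(\tfrac a{\ell_k})-\Gamma(\tfrac{b^-}{\ell_{k-1}})\,\phi'(\tfrac a{\ell_k}),\qquad
\partial_bU_k\le-\Gamma(\tfrac{b^+}{\ell_{k-1}})\,\phi'(\tfrac b{\ell_k}).
\end{equation}
Monotonicity of $U_k$ now follows by induction. We prove \eqref{alt} by induction as well.

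Suppose first that $\nu(s)\ge\ell_k$, and let $\tau_i=\max\{0,-1-s_i\}/\ell_k$. Then $1\le\sum\tau_i^4\le2^{2.8}<8$. The bounds \eqref{partials} do not use $B_k$, so $U_k-B_k$ is also nonincreasing in every coordinate. Thus $\partial_iU_k\le\partial_iB_k=-4n_k^{1/4}\tau_i^3$. H\"older's inequality gives $\sum\tau_i^6\ge n_k^{-1/2}$, and the first alternative holds.

Otherwise $\nu(s)<\ell_k$, so every coordinate is at least $-2\ell_k$. If $k=0$, then $s\in[-2,3]$ and $U_0'(s)\le-1$. If $k\ge1$, then \eqref{partials} gives the second alternative in three cases:
\begin{itemize}
\item $2\ell_k\le a\le3\ell_k$, using the coordinate $a$;
\item $a<2\ell_k$ and $b^->3\ell_{k-1}$, using $a$;
\item $a>3\ell_k$ and $b^+>3\ell_{k-1}$, using $b$.
\end{itemize}
In the remaining cases, one block $s'\in\{s^-,s^+\}$ has weight exactly one in \eqref{Uk}, its last coordinate is at most $3\ell_{k-1}$, and $\nu(s')\le\ell_k$. On that block $\partial_iU_k(s)\le\partial_iU_{k-1}(s')\le0$, so the induction hypothesis gives \eqref{alt}.
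\end{proof}

Next we hide the coordinates. Fix $K\ge0$ and let $T=2^K$ and $n=n_K$. Given unit vectors $e_1,\ldots,e_n\in\R^d$ and $u=(u^1,\ldots,u^n)\in(\R^d)^n$, let $s(u)=(\langle e_i,u^i\rangle)_{i\le n}$. For a radius $R\ge\ell_K$, let $\chi$ be the Huber function with $\chi(0)=0$ and $\nabla\chi(u)=\Pi_R(u)/(4\ell_K)$, and define
\[
P_j(u)=\big(1-\Gamma(\|u\|^2/R^2)\big)\,U_{j,K}(s(u)),\qquad\Psi=\chi+\sum_{j=0}^KP_j .
\]
Lemma~\ref{lem:tree}.a) and the product rule give
\begin{equation}\label{Pj}
P_j(0)=0,\qquad\|\nabla^qP_j\|\le C2^j\ell_j^{-q}\quad(0\le q\le3),
\end{equation}
with $C$ independent of $R$. In particular $\sum_j\|\nabla P_j\|\le C_0T/\ell_K$ for an absolute constant $C_0$. We fix $R=(4C_0+1)T$.

\begin{lemma}\label{lem:Psi}
We have $\Psi(0)-\inf\Psi\le CT$ and $\|\nabla\chi\|,\|\nabla\Psi\|\le CT^{0.3}$, and $\nabla\Psi$ is $C$-Lipschitz. Moreover, $\|\nabla\Psi(u)\|\ge1/4$ whenever $\|u\|>R$ or $|s_n(u)|\le1$.
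\end{lemma}
\begin{proof}
The first sentence follows by summing \eqref{Pj} over $j$, since $\chi\ge0$, $2^j/\ell_j=2^{0.3j}$ and $2^j/\ell_j^2=2^{-0.4j}$. If $\|u\|>R$, then $\|\nabla\Psi(u)\|\ge(R/4-C_0T)/\ell_K\ge1/4$.

Let $\|u\|\le R$ and $|s_n|\le1$, where $s=s(u)$. The components of $\nabla\Psi(u)$ along the $n$ hidden directions, which are orthonormal, are $\partial_iU_K(s)+s_i/(4\ell_K)$. For $s_i<0$ both summands are nonpositive. If $\nu(s)>\ell_{K+1}$, these components alone have norm at least $\nu(s)/(4\ell_K)\ge1/4$. Otherwise \eqref{alt} applies. Its first alternative gives norm at least $1$, and its second gives a component that is at most $-1+3/4$.
\end{proof}

Consider the following game with a parameter $\pi\in(0,1]$. In round $t$ an algorithm names a point $u_t$, and an independent Bernoulli variable $\xi_t$ with mean $\pi$ is drawn. The algorithm is told $\xi_t$, together with the values and the first two derivatives at $u_t$ of $\xi_tP_0,P_1,\ldots,P_K$. After $N$ rounds it outputs a point $u_{N+1}$.

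\begin{lemma}\label{lem:game}
Let $N\le T/(4\pi)$ and $d\ge16R^2(N+1)$. For every randomized algorithm there are unit vectors $e_1,\ldots,e_n$ such that $\E\|\nabla\Psi(u_{N+1})\|\ge1/8$.
\end{lemma}
\begin{proof}
Draw the $e_i$ independently and uniformly from the sphere. Let $i_0=0$. Set $i_t=i_{t-1}$ if $i_{t-1}=n$, or if coordinate $i_{t-1}+1$ is a leaf and $\xi_t=0$. Otherwise set $i_t=i_{t-1}+1$. These indices depend only on the coins. There are $T$ leaves, so Markov's inequality gives $\Pr(i_N=n)\le N\pi/T\le1/4$.

Define a simulated run, with the same coins and the same random seed, in which round $t$ is answered with $s(u)[i_t]$ in place of $s(u)$ in every $P_j$. Given the coins and the seed, its $t$-th point $\tilde u_t$ depends only on $e_1,\ldots,e_{i_{t-1}}$. Call $t\le N+1$ \emph{bad} if $\|\tilde u_t\|\le2R$ and $|s_l(\tilde u_t)|\ge1$ for some $l>i_{t-1}$. The conditional mean of $\sum_{l>i_{t-1}}s_l(\tilde u_t)^2$ is at most $\|\tilde u_t\|^2/d$. Hence the probability that some $t$ is bad is at most $4R^2(N+1)/d\le1/4$.

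If $t\le N$ is not bad, the true and simulated answers at $\tilde u_t$ agree. Indeed, if $\|\tilde u_t\|>2R$, all the functions vanish near $\tilde u_t$. If $i_{t-1}=n$, nothing is truncated. Otherwise Lemma~\ref{lem:tree}.b), with $i=i_{t-1}$, applies on a neighborhood of $\tilde u_t$. By induction on $t$, the two runs coincide when no $t$ is bad.

With probability at least $1/2$, no $t$ is bad and $i_N<n$. Then $\|u_{N+1}\|>2R$ or $|s_n(u_{N+1})|<1$, so $\|\nabla\Psi(u_{N+1})\|\ge1/4$ by Lemma~\ref{lem:Psi}. The claimed bound thus holds on average over the $e_i$, and therefore for some choice of them.
\end{proof}

\subsection{The Lower Bound}\label{sec:emb}
We realize $\Psi$ as the objective of \eqref{prob} in two ways, once through $f$ and once through $g$.

\begin{theorem}[Lower bound for randomized algorithms]\label{thm:low}
There are absolute constants $c_0,c>0$ such that, if $\kappa\ge6$ and
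\begin{equation}\label{range}
0<\eps\le c_0\,\kappa\min\bigg\{\frac{C_f^3}{\Delta\Lambda},\ \sqrt{\frac\Delta\Lambda}\,\min\{L_f,\rho V\}\bigg\},
\end{equation}
then for all $\sigma_f,\sigma_g,\sigma_H,\Delta_g\ge0$,
\begin{equation}\label{lower}
SC(\eps)\ge c\,\frac{\Delta\kappa^2}{\eps^2}\left[\Lambda+L_f\,\frac{\kappa^2\sigma_f^2}{\eps^2}+\rho V\min\Big\{\frac{\kappa^2V^2\sigma_H^2}{\eps^2},\ \frac{\kappa^4V^4\rho^2\sigma_g^2}{\eps^4}\Big\}\right].
\end{equation}
\end{theorem}
\begin{proof}
Let $\lambda=L_f$ in the first instance and $\lambda=\rho V$ in the second. Set
\[
\gamma=\frac{128\,\eps}{\kappa C_f},\qquad r=\frac{C_1C_f\gamma}{\lambda},
\]
and let $T=2^K$ be the largest power of two not exceeding $c_1\Delta\kappa^2\lambda/\eps^2$. We choose the absolute constants in this order: $C_1\ge1$ large, then $c_1$ small, then $c_0$ small. The second term in \eqref{range} ensures that $T\ge\max\{1,(\lambda/L_f)^2\}$, and hence $\ell_K\ge\lambda/L_f$. The first gives $\gamma^3T\le128^3c_1c_0$, so $\gamma T^{1/3}$ is smaller than any prescribed absolute constant.

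In both instances we take $x_0=0$ and $y_{\rm in}=0$, and we will have $y^*(0)=0$ and
\begin{equation}\label{PhiPsi}
\Phi(x)=\frac{C_fr\gamma}{2}\,\Psi\Big(\frac{\kappa x}{4r}\Big),\qquad\text{so that}\qquad\nabla\Phi(x)=16\,\eps\,\nabla\Psi\Big(\frac{\kappa x}{4r}\Big).
\end{equation}
By Lemma~\ref{lem:Psi}, $\Phi(0)-\inf\Phi\le CC_1\eps^2T/(\kappa^2\lambda)\le\Delta$.

\emph{First instance.} Write the inner variable as $y=ru$, and let
\[
f(x,y)=\frac{C_fr\gamma}2\,\Psi(u),\qquad g(x,y)=\mu\|y\|^2-\frac{L_g}2\langle x,y\rangle .
\]
Then $y^*(x)=\kappa x/4$, which gives \eqref{PhiPsi}, and Assumption~\ref{as:g} holds since $\kappa\ge6$. By Lemma~\ref{lem:Psi}, $\|\nabla f\|\le CC_f\gamma T^{0.3}\le C_f$, and $\nabla f$ is Lipschitz with constant $CC_f\gamma/r=CL_f/C_1\le L_f$.

The oracle draws a Bernoulli variable $\xi$ with mean $\pi$, replaces $P_0$ by $(\xi/\pi)P_0$ in $f$, and returns the exact derivatives of the resulting functions. It is unbiased, and only $\hat\nabla f$ is noisy. By \eqref{Pj}, the variance of $\hat\nabla f$ is at most $C(1/\pi-1)\eps^2/\kappa^2$. Hence Assumption~\ref{as:o} holds with
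\begin{equation}\label{pi1}
1/\pi=1+c\,\kappa^2\sigma_f^2/\eps^2 .
\end{equation}

\emph{Second instance.} Write the inner variable as $y=r(u,\tau)$ with $\tau=(\tau_0,\ldots,\tau_K)\in\R^{K+1}$. Let $\tilde P_j=\gamma(j+1)P_j$ and
\begin{align*}
E_j(u,\tau)&=-\ell_j\,\phi(\tau_j/\ell_j)\,\tilde P_j(u)+\tfrac12\tilde P_j(u)^2,\\
g(x,y)&=\mu\|y\|^2-\frac{L_g}2\langle x,ru\rangle+2\mu r^2\sum_{j=0}^KE_j(u,\tau),\\
f(x,y)&=\frac{C_fr}2\Big(\gamma\,\chi(u)+\sum_{j=0}^K\frac{\tau_j}{j+1}\Big).
\end{align*}
We have $\|\nabla f\|\le\frac{C_f}2(C\gamma T^{0.3}+\sqrt2)\le C_f$, and $\nabla f$ is Lipschitz with constant $\lambda/(8C_1\ell_K)\le L_f$.

To check Assumption~\ref{as:g}, put $\eta_j=\gamma(j+1)2^j/\ell_j$. Then
\[
\sum_{j\le K}\eta_j=\gamma\sum_{j\le K}(j+1)2^{0.3j}\le C\gamma T^{1/3},\qquad
\sum_{j\le K}\frac{\eta_j}{\ell_j}=\gamma\sum_{j\le K}(j+1)2^{-0.4j}\le C\gamma ,
\]
and the first sum is as small as we wish. By \eqref{Pj}, $\|\nabla^q\tilde P_j\|\le C\eta_j\ell_j^{1-q}$. Hence $|\tilde P_j|\le\ell_j$, and the product rule gives
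\begin{equation}\label{Ej}
\|\nabla^qE_j\|\le C\eta_j\ell_j^{2-q}\qquad(0\le q\le3).
\end{equation}
Thus $\|\nabla^2\sum_jE_j\|\le1/2$ and $\|\nabla^3\sum_jE_j\|\le C\gamma$. It follows that $\mu I\preceq H\preceq3\mu I$ and $\|\nabla^2g\|\le L_g/2+3\mu\le L_g$. Moreover, $\nabla^2g$ is Lipschitz with constant $C\mu\gamma/r=C\rho/C_1\le\rho$.

We next compute $y^*$. On the open set where $|\tau_j|<8\ell_j$ for all $j$, we have, up to a function of $x$ alone,
\[
g(x,y)=\mu r^2\Big(\Big\|u-\frac{\kappa x}{4r}\Big\|^2+\sum_j\big(\tau_j-\tilde P_j(u)\big)^2\Big).
\]
The point with $u=\kappa x/(4r)$ and $\tau_j=\tilde P_j(u)$ lies in this set and is stationary. By strong convexity it is the global minimizer. Substituting it in $f$ gives \eqref{PhiPsi}.

The oracle replaces $E_0$ by $(\xi/\pi)E_0$ in $g$ and returns exact derivatives. It is unbiased, and $\hat\nabla f$ is exact. By \eqref{Ej}, the term $2\mu r^2E_0$ has $y$-gradient at most $C\mu r\gamma\le CC_1\eps^2/(\rho\kappa^2V^2)$ and Hessian at most $C\mu\gamma\le C\eps/(\kappa V)$ in norm. The variance of $\xi/\pi$ is $1/\pi-1$, so Assumption~\ref{as:o} holds with
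\begin{equation}\label{pi2}
\frac1\pi=1+c\min\Big\{\frac{\kappa^2V^2\sigma_H^2}{\eps^2},\ \frac{\kappa^4V^4\rho^2\sigma_g^2}{\eps^4}\Big\}.
\end{equation}

\emph{Conclusion.} In both instances, the answer to a query $(x,y)$ can be computed from one round of the game at the corresponding point $u$, with no other knowledge of $e_1,\ldots,e_n$. Take $N=\lfloor T/(4\pi)\rfloor$ and $d$ as in Lemma~\ref{lem:game}. By that lemma and \eqref{PhiPsi}, any algorithm making at most $N$ calls has $\E\|\nabla\Phi(\bar x)\|\ge2\eps$ on some admissible instance, so its output is not $\eps$-stationary. Therefore $SC(\eps)\ge T/(4\pi)\ge c_1\Delta\kappa^2\lambda/(8\pi\eps^2)$ for both instances. Averaging the two bounds and using \eqref{pi1} and \eqref{pi2} gives \eqref{lower}.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $\kappa\ge6$.
\begin{itemize}
\item[a)] In the normalized setting, $SC(\eps)=\Theta(\kappa^7\eps^{-4})$ for all $\eps\le\min\{1,c_0/2\}$.
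\item[b)] For arbitrary positive constants in Assumptions~\ref{as:f}--\ref{as:o}, there is $\eps_0>0$, depending on them, such that \eqref{leading} holds for all $\eps\le\eps_0$.
\end{itemize}
\end{corollary}
\begin{proof}
The minimum in \eqref{lower} equals its first entry when $\eps\sigma_H\le\kappa\rho V\sigma_g$. In the normalized setting $V=\kappa$ and $\Lambda=1+\kappa$, so this condition and \eqref{range} hold in the stated range. Part a) follows from Theorem~\ref{thm:low} and Corollary~\ref{cor:up}. In general both conditions hold for small $\eps$. For small $\eps$ the first term of \eqref{total} also dominates the others, and with $\sigma_*=\kappa V\sigma_H$ it equals the expression in \eqref{leading}.
\end{proof}

Theorem~\ref{thm:low} has three further consequences. First, with no noise at all it shows that $\Omega(\Delta\kappa^2\Lambda\eps^{-2})$ calls are needed even when exact Hessians are supplied. So the factor $\kappa^3$ that the smoothness constant of $\Phi$ contributes to the deterministic nonconvex bound of \cite{GW} is unavoidable. Second, letting $\sigma_H\to\infty$ gives $\Omega(\kappa^{11}\eps^{-6})$ for gradient oracles. That order is due to \cite{ZW}, and in the range \eqref{range} our proof removes the logarithmic loss from their lower bound. The $\sigma_f$ term of \eqref{lower} was also known for gradient oracles \cite{ZW}; see also \cite{CJZ}. Third, comparison with case b) of Corollary~\ref{cor:up} shows that Assumption~\ref{as:cvx} makes the problem strictly easier: for $\eps\le1/\kappa$ it saves a factor of order at least $\kappa$.

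\section{Concluding Remarks}\label{sec:end}
With unbiased gradient and Hessian samples of bounded variance, nonconvex bilevel programming with a strongly convex inner problem has sample complexity $\Theta(\kappa^7\eps^{-4})$. Using the Hessian samples to transport the estimate of the inner gradient moves the noise of that gradient into lower-order terms. The Hessian noise then dominates, and its cost cannot be reduced. Three questions remain open. We do not know whether the bound $\cO(\kappa^6\eps^{-4}+\kappa^7\eps^{-3})$ is optimal under Assumption~\ref{as:cvx}, since our second hard instance does not satisfy that assumption. We make no claim that the lower-order terms in \eqref{total} are sharp. Finally, we have not treated the convex and strongly convex outer objectives that are also studied in \cite{GW}.

\end{document}
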